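\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\ball}{\mathsf B}
\newcommand{\dv}{\mathsf d}
\newcommand{\hel}{\mathrm d_{\mathrm H}}
\newcommand{\ind}{\mathbf 1}

\title{Density estimation in a thin tube around an unknown manifold:\\ minimax rates and an adaptive posterior}
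\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of a density supported within distance $\delta$ of an unknown submanifold, with one smoothness along the manifold and another across it. Berenfeld, Rosa and Rousseau obtained a posterior contraction rate that is nearly minimax when $\delta$ is not too small, and asked whether it remains optimal for smaller $\delta$. It does not. We determine the minimax rate up to constants, for all small widths, all tangential and normal smoothness indices, and all manifold regularities of order at least two. A single prior, which depends on none of these quantities, attains this rate with no logarithmic loss. We also prove that no Dirichlet process mixture of Gaussians can do so.
\end{abstract}

\section{Introduction}

\subsection{Densities concentrated near a manifold}

High dimensional data often lie close to a low dimensional submanifold $M\subset\R^D$. When they lie exactly on $M$, sharp rates are known for estimating the manifold \cite{AL}, the density at a point \cite{BH}, and the distribution in Wasserstein or adversarial losses \cite{Divol,TY}. When they only lie in the offset $M^\delta$, they can have a Lebesgue density $f_0$, which becomes singular as $\delta\to0$. For fixed $\delta$, a consistent Bayesian estimator is given in \cite{MLD}.

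Berenfeld, Rosa and Rousseau \cite{BRR} let $\delta$ depend on the sample size $n$. In their model $M$ has dimension $d$ and regularity $\beta_M$, and $f_0$ has smoothness $\beta_0$ along $M$ and $\beta_\perp$ across it. Put
\[
\frac D\beta=\frac d{\beta_0}+\frac{D-d}{\beta_\perp},\qquad \alpha_0=\frac\beta{\beta_0},\qquad \alpha_\perp=\frac\beta{\beta_\perp}.
\]
Their Theorem 3.1 assumes $\beta_0\le\beta_\perp\le\beta_M-4$, together with tail and moment conditions. It states that certain location-scale Gaussian mixture priors contract in Hellinger distance at the rate
\begin{equation}\label{eq:old}
(\log n)^{p}\Big\{n^{-\frac\beta{2\beta+D}}\vee\big(n\delta^{\frac D{2\alpha_0-\alpha_\perp}}\big)^{-1/2}\Big\}.
\end{equation}
The first term is the minimax rate for a known flat manifold. The optimality of the second is left open in \cite[Sec.~6]{BRR}, and we know of no later improvement.

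\subsection{Approach and contributions}

Let $b=\beta_\perp\wedge1$. In the range of parameters of \cite{BRR}, we show that the minimax rate is exactly
\begin{equation}\label{eq:new}
1\wedge\Big\{n^{-\frac\beta{2\beta+D}}\vee\big(n\delta^{d/\beta_M}\big)^{-\frac{b\beta_M}{2b\beta_M+d}}\Big\},
\end{equation}
and that an adaptive posterior attains it. This removes the logarithm in \eqref{eq:old} and gains a power of $n$ in the thin regime. We also remove the restriction on the parameters. For arbitrary $\beta_0,\beta_\perp>0$ and $\beta_M\ge2$, the minimax rate has one more term, which is the price of not knowing the normal frame. The upper bound holds under weaker regularity assumptions than in \cite{BRR}: we only ask that $\sqrt{f_0}$ be smooth in $L^2$ along each coordinate of a chart.

The prior has to be changed to reach \eqref{eq:new}. A Gaussian is flat, so it can follow a curved tube only over a length $\sqrt\delta$. We deduce that Dirichlet process mixtures of Gaussians are inconsistent when $n\delta^{d/2}\to0$, whereas consistent estimation is possible as soon as $n\delta^{d/\beta_M}\to\infty$. Our prior draws curved charts instead, and a profile in each chart.

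Several ingredients come from earlier work. For $b=1$, a term of the same form as the second one in \eqref{eq:new} appears, up to logarithms, in the upper bounds of Chae et al.\ \cite{CKKL} for a smooth generator observed with Gaussian noise. Approximating the two layers of a composite function separately is the strategy of Baraud and Birg\'e \cite{BB}. Priors given by code lengths go back to Barron and Cover \cite{BC}, and the square root argument of Lemma~\ref{lem:post} to Walker and Hjort \cite{WH}. Approximation from above is used to avoid logarithms in \cite{GGV}; see \cite{Huang} for adaptation without logarithms and \cite{AC} for heavy-tailed coefficients. Perturbing a manifold by small bumps is standard in lower bounds \cite{GPVW,AL}.

\subsection{Organisation of the paper}

Section~\ref{sec:model} defines the class of densities and the prior. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Appendix~\ref{app:wav} contains two wavelet lemmata, and Appendix~\ref{app:emb} compares our assumptions with those of \cite{BRR}. References to \cite{BRR} follow the numbering of the arXiv version.

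\subsection{Notations}

We fix $1\le d<D$ and set $m=D-d$ and $\beta_N=\beta_M-1$. Points of $\R^d\times\R^m$ are written $z=(v,\eta)$, and $(e_i)$ is the canonical basis. Open balls are denoted by $\ball(x,r)$, and
\[
\cC_r=\{(v,\eta):\|v\|\le r,\ \|\eta\|\le r\}.
\]
The H\"older norm $\|\cdot\|_{\cH^s}$ bounds the derivatives up to order $\lceil s\rceil-1$ and the $(s+1-\lceil s\rceil)$-H\"older constant of those of highest order. We write $\Delta_hg=g(\cdot+h)-g$ and $\hel(f,f')=\|\sqrt f-\sqrt{f'}\|_2$. The sample is $\cX_n=(X_1,\dots,X_n)$, with $n\ge2$.

The constants in $\lesssim$ and $\simeq$ depend only on $D$, $d$ and the parameters $\beta_0,\beta_\perp,\beta_M,\tau,C_M,L,\kappa$ of the model. They never depend on $n$, $\delta$, $M$ or $f_0$.

\section{Model: densities in a tube}\label{sec:model}

\subsection{Anisotropic Nikol'skii functions}

For $\bm s\in(0,\infty)^{D'}$ and $g\in L^2(\R^{D'})$, the Nikol'skii norm \cite{Nik} is
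\[
\|g\|_{\cN^{\bm s}}=\|g\|_2\vee\max_i\sup_{t\ne0}|t|^{-s_i}\big\|\Delta_{te_i}^{\lceil s_i\rceil}g\big\|_2 .
\]
A function with bounded support that is uniformly $s_i$-H\"older in its $i$-th variable, for each $i$, has a finite norm. We write $\|\cdot\|_\cN$ when $D'=D$ and $\bm s=(\beta_1,\dots,\beta_D)$, where $\beta_i=\beta_0$ for $i\le d$ and $\beta_i=\beta_\perp$ for $i>d$.

\subsection{Manifold anisotropic densities}

Fix $\beta_0,\beta_\perp>0$, $\beta_M\ge2$, $\tau\in(0,1]$ and $C_M,L,\kappa>0$. Let $M\subset\R^D$ be a closed, possibly unbounded, $d$-dimensional submanifold with reach at least $\tau$. A \emph{chart} at $x\in M$ is a pair of maps $\Psi:\ball(0,3)\to M$ and $N:\ball(0,3)\to\R^{D\times m}$ with the following properties. We have $\Psi(0)=x$, the columns of $N(v)$ form an orthonormal basis of the normal space at $\Psi(v)$, and
\begin{gather*}
\|\Psi-x\|_{\cH^{\beta_M}}\le C_M,\qquad \|N\|_{\cH^{\beta_N}}\le C_M,\\
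\|\Psi(v)-\Psi(v')\|\ge\|v-v'\|/C_M,\qquad M\cap\ball(x,1/C_M)\subset\Psi(\ball(0,1/2)).
\end{gather*}
For the manifolds of \cite{BRR}, the maps $v\mapsto\exp_x(\tau v/24)$ and the frames of \cite[App.~A]{BRR} are charts.

For $0<\delta\le\tau/4$, put
\[
T(v,\eta)=\Psi(v)+\delta N(v)\eta .
\]
The projection onto $M$ is $2$-Lipschitz on $M^{\tau/2}$, and it sends $T(v,\eta)$ to $\Psi(v)$ when $\|\eta\|\le2$ \cite[Thm~4.8]{Fed}. Since $\delta\eta=N(v)^\top(T(v,\eta)-\Psi(v))$, it follows that
\begin{equation}\label{eq:bilip}
\|T(z)-T(z')\|\simeq\|v-v'\|+\delta\|\eta-\eta'\|,\qquad z,z'\in\cC_2 .
\end{equation}
Fix a smooth function $\chi:\R^d\to[0,1]$, supported in $\ball(0,1)$ and equal to $1$ on $\ball(0,1/2)$.

\begin{dfn}\label{dfn:class}
For $0<\delta\le\tau/4$, a density $f$ belongs to $\cF_\delta$ if it is supported on $M^\delta$ for some $M$ as above, and if every $x\in M$ has a chart in which
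\[
g_x(v,\eta)=\chi(v)\sqrt{\delta^mf(T(v,\eta))}\;\ind_{\|\eta\|\le1}
\qquad\text{satisfies}\qquad \|g_x\|_\cN\le Le^{-\|x\|^\kappa}.
\]
\end{dfn}

The bound $\tau/4$, in place of $\tau/2$ in \cite{BRR}, keeps the support away from the edge of the charts. The density may vanish. It may also jump: a normal profile that is uniform on a ball is allowed, with $\beta_\perp=1/2$. The next result shows that the assumptions of \cite{BRR} imply ours.

\begin{prp}\label{prp:emb}
Let $f$ be a density supported on $M^\delta$ with $\delta^mf(x)\le C_0e^{-c_0\|x\|^{2\kappa}}$, and let $\omega>2\beta$. Suppose that every $x\in M$ has a chart in which $\bar f=\delta^mf\circ T$, defined on $\ball(0,3)\times\ball(0,2)$, has the following property. For each $i$ there is a measurable $\rho_i\ge1$ with $\int_{\bar f>0}\rho_i^{\omega\beta_i/\beta}\bar f\le C_0$ such that, whenever $\bar f(z)>0$, $|t|\le1/\rho_i(z)$ and $z+te_i$ is in the domain,
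\[
\Big|\frac{\bar f(z+te_i)}{\bar f(z)}-1-\sum_{1\le k<\beta_i}a_{ik}(z)t^k\Big|\le(\rho_i(z)|t|)^{\beta_i},
\qquad\text{with }|a_{ik}(z)|\le\rho_i(z)^k .
\]
Then $f\in\cF_\delta$ for a constant $L$ that does not depend on $\delta$. In particular this holds, for suitable $\kappa$, under the conditions on $M$ and $f_0$ of \cite[Thm~3.1]{BRR} when $\delta\le\tau/4$. Their moment exponent $\omega>6\beta$ can be lowered to $\omega>2\beta$.
\end{prp}

\subsection{A prior built from random charts}\label{sec:prior}

Each parameter is a finite list of integers $\xi_1,\dots,\xi_r$. Its \emph{length} is $\ell=\sum_i\log(2+2|\xi_i|)$. Sizes are listed before the coefficients they govern, so that a list can be read in only one way.

\medskip\noindent\textbf{Series.}
For each $S\ge1$, fix a compactly supported $C^1$ orthonormal wavelet basis $(w_{jk})_{j\ge0,k\in\Z}$ of $L^2(\R)$ that reproduces polynomials of degree $S$ \cite{Daub}. Level $0$ consists of the scaling functions, and levels $0,\dots,J$ span the approximation space at resolution $2^{-J}$. In $D'$ variables, let $w_{\bj\bk}$ be the tensor products, let $P_\bJ$ be the projection onto the levels $\bj\le\bJ$, and put $|\bJ|=\sum_iJ_i$. A \emph{series} is a function
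\[
2^{-q}\sum_{\bj\le\bJ}\sum_\bk\xi_{\bj\bk}w_{\bj\bk},\qquad q,\xi_{\bj\bk}\in\Z,
\]
where we keep only the wavelets whose support meets $[-3,3]^{D'}$. Its list is $(S,\bJ,q,\xi)$.

Let $\cQ_\bJ$ be the set of closed dyadic boxes of $[-2,2]^D$ with sides $2^{-J_i}$, and let $rQ$ be the dilate of $Q$ by the factor $r$ about its centre. A \emph{step function} is a function $2^{-q}\sum_{Q\in\cQ_\bJ}|\xi_Q|\ind_{3Q}$. Its list is $(\bJ,q,\xi)$.

\medskip\noindent\textbf{Components.}
A component $\vartheta$ consists of:
\begin{itemize}
\item a dimension $d$, a centre $x_0\in\Z^D$, and a width $\sigma=2^{-q}\xi>0$;
\item maps $\Phi:\R^d\to\R^D$ and $B:\R^d\to\R^{D\times m}$ whose entries are series, with $B(v)$ of full rank for $\|v\|\le3/2$;
\item a series $G$ and a step function $R$ on $\R^D$.
\end{itemize}
With $\tilde N=B(B^\top B)^{-1/2}$, define
\[
\tilde T(v,\eta)=x_0+\Phi(v)+\sigma\tilde N(v)\eta,\qquad
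u_\vartheta(x)=\max\big\{(|G|+R)^2(z):z\in\cC_{3/2},\ \tilde T(z)=x\big\},
\]
where $\max\emptyset=0$. Thus $u_\vartheta$ is the profile $(|G|+R)^2$ carried by the chart $\tilde T$. It is upper semicontinuous and bounded, and it has compact support.

\medskip\noindent\textbf{The prior.}
A parameter is a list $\theta=(K,\vartheta_1,\dots,\vartheta_K)$ such that $u_\theta=\max_ju_{\vartheta_j}$ has a positive integral. We set
\begin{equation}\label{eq:prior}
f_\theta=\frac{u_\theta}{\int u_\theta},\qquad \Pi(\theta)\propto e^{-4\ell(\theta)} .
\end{equation}
Since $\sum_{\xi\in\Z}(2+2|\xi|)^{-2}<2/3$, we have
\begin{equation}\label{eq:kraft}
\sum_\theta e^{-2\ell(\theta)}\le\sum_{r\ge1}(2/3)^r=2 .
\end{equation}
In particular $\Pi$ is proper. It depends on $D$ only. Up to the two admissibility constraints, it makes the coefficients independent and heavy-tailed, and it penalises their number exponentially.

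\section{Main results}\label{sec:main}

\subsection{Posterior contraction rates}

Define
\begin{gather*}
\ve_{n,1}=n^{-\frac\beta{2\beta+D}},\qquad
\ve_{n,2}=\big(n\delta^{d/\beta_M}\big)^{-\frac{b\beta_M}{2b\beta_M+d}},\\
\ve_{n,3}=\begin{cases}n^{-\frac{b\beta_N}{2b\beta_N+d}}&\text{if }m\ge2,\\[2pt]
\big(n\delta^{-d/\beta_N}\big)^{-\frac{\beta_N}{2\beta_N+d}}&\text{if }m=1,\end{cases}
\qquad\qquad \ve_n=1\wedge\max_i\ve_{n,i}.
\end{gather*}
These are the solutions of the equations obtained by equating $n\ve^2$ with each of the three terms of
\begin{equation}\label{eq:H}
H(\ve,\delta)=\ve^{-D/\beta}+(\delta\ve^{1/b})^{-d/\beta_M}+
\begin{cases}\ve^{-d/(b\beta_N)}&\text{if }m\ge2,\\ (\delta/\ve)^{d/\beta_N}&\text{if }m=1.\end{cases}
\end{equation}
The terms measure the complexity of the profile, of the manifold and of the frame.

\begin{thm}\label{thm:main}
Let $\beta_0,\beta_\perp>0$ and $\beta_M\ge2$, and let $\Pi$ be the prior \eqref{eq:prior}. There is a constant $C$ such that, for all $n$ and all $0<\delta\le\tau/4$,
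\[
\sup_{f_0\in\cF_\delta}\E_{f_0}\,\Pi\big(\hel(f_\theta,f_0)>C\ve_n\mid\cX_n\big)\le\frac Cn .
\]
Moreover, the posterior mean $\hat f$ satisfies $\sup_{f_0\in\cF_\delta}\E_{f_0}\hel^2(\hat f,f_0)\lesssim\ve_n^2$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $\beta_0,\beta_\perp>0$ and $\beta_M\ge2$. If the constants $C_M$ and $L$ are large enough, then for all $n$ and all $0<\delta\le\tau/4$,
\[
\inf_{\hat f}\sup_{f_0\in\cF_\delta}\E_{f_0}\|\hat f-f_0\|_1\gtrsim\ve_n .
\]
\end{thm}

Since $\|f-f'\|_1\le2\hel(f,f')$ for densities, $\ve_n$ is the minimax rate in both distances. Uniformly consistent estimation is possible if and only if $n\delta^{d/\beta_M}\to\infty$. The densities used in Theorem~\ref{thm:lower} have compact support, and their functions $g_x$ are H\"older along each axis. The lower bound therefore does not rely on measuring smoothness in $L^2$.

\begin{rem}[The frame term]
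If $\beta_0\le b\beta_N$, then $d/(b\beta_N)\le D/\beta$ and $\ve_{n,3}\le\ve_{n,1}$. The rate is then \eqref{eq:new}. This is the case throughout the range of \cite{BRR}. The third term can dominate only for profiles that are very smooth compared with the frame. For $m\ge2$ it comes from rotations of the frame, which Definition~\ref{dfn:class} leaves free. For $m=1$ it comes from the tilt of the normal lines, and it increases with $\delta$.
\end{rem}

\begin{rem}[Comparison with \eqref{eq:old}]\label{rem:comp}
Let $\beta_0\le\beta_\perp\le\beta_M-4$ and $\delta=n^{-a}$. The first term dominates in \eqref{eq:old} when $a\le a_0$, and in \eqref{eq:new} when $a\le a_*$, where
\[
a_0=\frac{2\alpha_0-\alpha_\perp}{2\beta+D},\qquad a_*=\frac{D\beta_M/d-\beta/b}{2\beta+D}.
\]
We have $a_*>a_0$, because $D/d>\alpha_0$ and $\beta/b\le\alpha_\perp+(\beta_M-2)\alpha_0$. Beyond these thresholds, the exponent of $1/n$ decreases in $a$ with slope larger than $d/4$ in \eqref{eq:old}, and smaller than $d/(2\beta_M)$ in \eqref{eq:new}. So the gain is a power of $n$ for every $a_0<a<\beta_M/d$.

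For instance, take a plane curve with $(\beta_0,\beta_\perp,\beta_M)=(2,6,10)$. The bound \eqref{eq:old} gives $n^{-3/8}$, up to logarithms, for $\delta\ge n^{-5/16}$, and it is void for $\delta\le n^{-5/4}$. The minimax rate is $n^{-3/8}$ for all $\delta\ge n^{-17/8}$, and it tends to zero for all $\delta\gg n^{-10}$.
\end{rem}

\subsection{A barrier for Gaussian mixtures}

Let $\varphi_\Sigma$ be the centred Gaussian density with covariance $\Sigma$. Consider a prior $\Pi'$ on
\[
f=\int\varphi_\Sigma(\cdot-\mu)\,dP(\mu,\Sigma)
\]
under which, given a base probability measure $P_*$, the measure $P$ is a Dirichlet process with parameter $AP_*$. Here $A>0$ is fixed, and $P_*$ is arbitrary and may be random. This includes the Dirichlet process versions of the partial and hybrid priors of \cite{BRR}.

\begin{thm}\label{thm:gauss}
Let $M$ be the unit sphere of $\R^{d+1}\times\{0\}\subset\R^D$, and let $\delta\le1/4$. Let $f_0\le C_0\delta^{-m}$ be a density supported on $M^\delta$. Then, almost surely,
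\[
\int\|f-f_0\|_1\,d\Pi'(f\mid\cX_n)\ge2-C\big(n\delta^{d/2}\big)^{\frac1{2d+1}}-\frac{2A}{A+n},
\]
where $C$ depends only on $D$ and $C_0$.
\end{thm}

The theorem applies to any $f_0$ proportional to a fixed smooth bump function of $\mathrm{dist}(\cdot,M)^2/\delta^2$. In the example of Remark~\ref{rem:comp}, let $n^{-17/8}\le\delta\ll n^{-2}$. Then every such posterior is inconsistent, while the posterior of Theorem~\ref{thm:main} contracts at the rate $n^{-3/8}$.

\subsection{Approximating a density in one chart}

Let $\lambda=1\wedge(\beta/D)$. For $a,a'\ge0$, and for nonnegative functions $f$ and $u$, set
\[
\dv(a,a')=a^{1+\lambda}(a')^{-\lambda}-(1+\lambda)a+\lambda a'\in[0,\infty],\qquad \cD(f,u)=\int\dv(f,u),
\]
with $\dv(0,0)=0$. Theorem~\ref{thm:main} rests on the following result.

\begin{thm}\label{thm:approx}
Consider a chart at $x\in M$, a width $\delta\le\tau/4$, and a function $g\ge0$ supported in $\cC_1$ with $\|g\|_\cN\le L'$. Let $f=\delta^{-m}g^2\circ T^{-1}$ on $T(\cC_2)$ and $f=0$ elsewhere. For every $\ve\in(0,1]$ there is a component $\vartheta$ such that
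\[
\cD(f,u_\vartheta)\lesssim(L'\ve)^2,\qquad
\ell(\vartheta)\lesssim H(\ve,\delta)+\log\big(2+\|x\|+|\log L'|\big).
\]
\end{thm}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We first reduce posterior contraction to the existence of one good parameter.

\begin{lem}\label{lem:post}
Let $f$ be a density, and let $\theta_*$ satisfy $\cD(f,u_{\theta_*})=\Delta<\infty$. For all $r,t>0$,
\[
\E_f\,\Pi\big(\hel(f_\theta,f)>r\mid\cX_n\big)\le e^{n\Delta-\lambda t}+2e^{t/2+2\ell(\theta_*)-nr^2/2}.
\]
\end{lem}

\begin{proof}
With $Z=\int u_{\theta_*}$, we have
\[
\int f^{1+\lambda}f_{\theta_*}^{-\lambda}=Z^\lambda\big(1+\Delta-\lambda(Z-1)\big)\le e^{\lambda(Z-1)}e^{\Delta-\lambda(Z-1)}=e^\Delta .
\]
By Markov's inequality, $\prod_i(f/f_{\theta_*})(X_i)\le e^t$ outside an event of probability at most $e^{n\Delta-\lambda t}$. When this inequality holds,
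\[
\Pi(\theta\mid\cX_n)\le\Pi(\theta\mid\cX_n)^{1/2}\le e^{t/2+2\ell(\theta_*)-2\ell(\theta)}\prod_i\sqrt{(f_\theta/f)(X_i)} .
\]
The product has expectation $(1-\hel^2(f_\theta,f)/2)^n$. Summing over $\theta$ with \eqref{eq:kraft} gives the result.
\end{proof}

We will also use the inequality
\begin{equation}\label{eq:max}
\dv\big(\max_ja_j,\max_ja'_j\big)\le\max_j\dv(a_j,a_j').
\end{equation}
To see it, note that $\dv(a,\cdot)$ is nonincreasing on $[0,a]$ and that $\dv(\cdot,a')$ is nonincreasing on $[0,a']$. It then suffices to take the index $j$ at which the larger of the two maxima is attained.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large and that $\ve:=\ve_n<1$. Then $H(\ve,\delta)\le3n\ve^2$.

\emph{Covering.} Let $(x_j)_{j\ge1}$ be a maximal $1/(2C_M)$-separated subset of $M$, ordered by increasing norm. Then $j\lesssim(1+\|x_j\|)^D$. Let $T_j$ be given by the chart at $x_j$, and let $f_j=\delta^{-m}g_{x_j}^2\circ T_j^{-1}$ as in Theorem~\ref{thm:approx}. We have $f_j\le f_0$, with equality at the points of $M^\delta$ that project into $\ball(x_j,1/C_M)$. Hence $f_0=\max_jf_j$. By \eqref{eq:bilip}, $\int f_j\lesssim e^{-2\|x_j\|^\kappa}$.

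Let $K$ be the number of indices $j$ with $\|x_j\|^\kappa\le2\log n$, so that $K\lesssim(\log n)^{D/\kappa}$. The function $\max_{j\le K}f_j$ has integral $1-\varrho$ with $\varrho\lesssim n^{-2}$. Let $f$ be its normalised version. Then $\hel^2(f,f_0)\le\|f-f_0\|_1\le2\varrho$.

\emph{Approximation.} Distant charts carry little mass, so we approximate them more coarsely and in a wider tube. For a large constant $\nu$, put
\[
\ve^{(j)}=1\wedge\ve j^{2\nu},\qquad \delta_j=(\tau/4)\wedge\delta j^\nu .
\]
The function $f_j$ also has the form required in Theorem~\ref{thm:approx} with the width $\delta_j$ and the profile
\[
g_j(v,\eta)=(\delta_j/\delta)^{m/2}g_{x_j}(v,\eta\delta_j/\delta).
\]
This profile satisfies $\|g_j\|_\cN\le j^{\nu\beta_\perp}Le^{-\|x_j\|^\kappa}\le Cj^{-2\nu-1}$. If $\nu$ is large enough, a term by term check of \eqref{eq:H} gives
\[
H(\ve^{(j)},\delta_j)\lesssim1+j^{-2}H(\ve,\delta).
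\]
Indeed, each term is either bounded or divided by a power of $j^\nu$. For the last term with $m=1$, note that $\delta_j/\ve^{(j)}\le1\vee(j^{-\nu}\delta/\ve)$.

Apply Theorem~\ref{thm:approx} with $L'=Cj^{-2\nu-1}$ and accuracy $\ve^{(j)}$ to obtain $\vartheta_j$, and let $\theta_*=(K,\vartheta_1,\dots,\vartheta_K)$. By \eqref{eq:max},
\[
\cD\big((1-\varrho)f,u_{\theta_*}\big)\lesssim\sum_jj^{-2}\ve^2\lesssim\ve^2,\qquad
\ell(\theta_*)\lesssim H(\ve,\delta)+K\log n\lesssim n\ve^2 .
\]
The last step uses $n\ve^2\ge n^{D/(2\beta+D)}$.

\emph{Conclusion.} The divergence $\cD$ is homogeneous, and the proof of Lemma~\ref{lem:post} is unchanged if $u_{\theta_*}$ is multiplied by a constant. So the lemma applies to $f$ with $\Delta\lesssim\ve^2$. Take $t=C_1n\ve^2$ and $r=C_2\ve$, with $C_1$ and then $C_2$ large. The resulting bound is $3e^{-n\ve^2}\lesssim1/n$. Replacing $f$ by $f_0$ changes the law of $\cX_n$ by at most $n\varrho\lesssim1/n$ in total variation, and it changes the radius by at most $\sqrt{2\varrho}\lesssim\ve$. This proves the first claim. The second follows because $\hel^2$ is convex and bounded by $2$.
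\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

Given $\bm s$ and $\zeta\in(0,1]$, let $\bJ(\zeta)$ have coordinates $\lceil\log_2(1/\zeta)/s_i\rceil$. Then $2^{|\bJ(\zeta)|}\simeq\zeta^{-\sum_i1/s_i}$. Throughout, the wavelet order $S$ is a fixed integer larger than $\beta_0$, $\beta_\perp$ and $\beta_M$. The next two lemmata are proved in Appendix~\ref{app:wav}.

\begin{lem}\label{lem:series}
Let $\gamma$ be supported in $[-3,3]^{D'}$ with $\|\gamma\|_{\cN^{\bm s}}\le\Lambda$, where $\max_is_i<S$. Let $\bJ=\bJ(\zeta)$. There is a series $G$ with
\[
\|G-P_\bJ\gamma\|_\infty\lesssim\Lambda\zeta,\qquad \ell(G)\lesssim2^{|\bJ|}+\log(2+|\log\Lambda|).
\]
If $\bm s=(s,\dots,s)$ and also $\|\gamma\|_{\cH^s}\le\Lambda$, then $\|G-\gamma\|_\infty\lesssim\Lambda\zeta$.
\end{lem}

\begin{lem}\label{lem:local}
Let $\|\gamma\|_\cN\le\Lambda$, $\bJ=\bJ(\ve)$, $p=2+2\lambda$ and $t_i=\ve^{1/(\beta_i\wedge1)}$. For $Q\in\cQ_\bJ$, put
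\[
y_Q=\Big(\frac1{|Q|}\int_Q|\gamma-P_\bJ\gamma|^p\Big)^{1/p},\qquad
o_Q=\sum_it_i\sup_{3Q}|\partial_iP_\bJ\gamma| .
\]
Then $\sum_Q|Q|(y_Q^2+o_Q^2)\lesssim\Lambda^2\ve^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Write $t_0=\ve^{1/(\beta_0\wedge1)}$ and $t_\perp=\ve^{1/b}$ for the two values of $t_i$.

\emph{Step 1: the chart and its length.} For a small constant $c>0$, set
\[
\zeta_M=c\,(t_0\wedge\delta t_\perp),\qquad
\zeta_N=\begin{cases}c\,\big((t_0/\delta)\wedge t_\perp\big)&\text{if }m\ge2,\\ c\,\big((t_0/\delta)\wedge t_\perp^{1/2}\big)&\text{if }m=1.\end{cases}
\]
Let $x_0\in\Z^D$ be nearest to $x$. Multiply the entries of $\Psi-x_0$ and $N$ by a smooth cutoff, supported in $\ball(0,3)$ and equal to $1$ on $\ball(0,2)$, and apply Lemma~\ref{lem:series}. Also round $\delta$ to a dyadic number $\sigma$. We obtain, for $\|v\|\le2$,
\[
\|x_0+\Phi-\Psi\|\le\zeta_M,\qquad |\sigma-\delta|\le\zeta_M,\qquad \|B-N\|\le\zeta_N .
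\]
The map $B\mapsto B(B^\top B)^{-1/2}$ is smooth near matrices with orthonormal columns, and it fixes them. Hence $\|\tilde N-N\|\lesssim\zeta_N$.

The length used so far is at most a constant times $\zeta_M^{-d/\beta_M}+\zeta_N^{-d/\beta_N}+\log(2+\|x\|)$. The first two terms are $\lesssim H(\ve,\delta)$, for the following reasons.
\begin{itemize}
\item If $\beta_0\le1$, then $t_0^{-d/\beta_M}$ and $(\delta/t_0)^{d/\beta_N}$ are at most $\ve^{-d/\beta_0}\le\ve^{-D/\beta}$, since $\beta_N\ge1$.
\item If $\beta_0>1$, then $t_0=\ve\ge t_\perp$. So $t_0$ is not active in $\zeta_M$, nor in $\zeta_N$ when $m\ge2$. When $m=1$, it gives the third term of \eqref{eq:H}.
\item When $m=1$, we have $t_\perp^{-d/(2\beta_N)}\le(\delta t_\perp)^{-d/\beta_M}$, since $2\beta_N\ge\beta_M$.
\end{itemize}

\emph{Step 2: comparing the two charts.} On $\cC_{3/2}$ we have $\|\tilde T-T\|\lesssim\zeta_M+\delta\zeta_N\lesssim c\delta$. By \eqref{eq:bilip} and invariance of domain, $T(\cC_2)$ contains a ball of radius $\gtrsim\delta$ around each point of $T(\cC_{3/2})$. So for small $c$, the map $E=T^{-1}\circ\tilde T-\mathrm{id}$ is well defined and continuous on $\cC_{3/2}$. We claim that its two parts satisfy
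\begin{equation}\label{eq:E}
\|E_v\|\le t_0/2,\qquad \|E_\eta\|\le t_\perp/2 .
\end{equation}
By \eqref{eq:bilip}, $\|E_v\|+\delta\|E_\eta\|\lesssim\zeta_M+\delta\zeta_N$. This gives the first bound, and also the second when $m\ge2$.

Let $m=1$ and $(v',\eta')=T^{-1}(\tilde T(v,\eta))$. Then
\[
\Psi(v')+\delta N(v')\eta'=\Psi(v)+\delta\tilde N(v)\eta+O(\zeta_M).
\]
Take the inner product with $N(v')$. This vector is orthogonal to the image of the differential of $\Psi$ at $v'$, so $\langle N(v'),\Psi(v)-\Psi(v')\rangle=O(\|v-v'\|^2)$. Since $N(v')$ and $\tilde N(v)$ are unit vectors,
\[
\langle N(v'),\tilde N(v)\rangle=1-\tfrac12\|N(v')-\tilde N(v)\|^2=1-O\big(\zeta_N^2+\|v-v'\|^2\big).
\]
As $\|v-v'\|\lesssim\zeta_M+\delta\zeta_N$, we get $\delta|\eta'-\eta|\lesssim\zeta_M+\delta\zeta_N^2\lesssim c\,\delta t_\perp$. This proves \eqref{eq:E}.

For $z\in\cC_1$, the map $z'\mapsto z-E(z')$ sends $\cC_{3/2}$ into itself. By Brouwer's theorem it has a fixed point $z'$, and then $\tilde T(z')=T(z)$. Therefore
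\begin{equation}\label{eq:incl}
T(\cC_1)\subset\tilde T(\cC_{3/2})\subset T(\cC_2).
\end{equation}

\emph{Step 3: the profile.} Let $\gamma=\delta^{-m/2}g$, $\Lambda=\delta^{-m/2}L'$ and $\bJ=\bJ(\ve)$. Let $G$ be given by Lemma~\ref{lem:series}. With the notation of Lemma~\ref{lem:local}, put $r_Q=\Lambda\ve+y_Q+o_Q$. Then $\sum_Q|Q|r_Q^2\lesssim\Lambda^2\ve^2$. Choose $q$ with $2^{-q}\in(\Lambda\ve/2,\Lambda\ve]$, and let $R$ be the step function with $\xi_Q=\lceil2^qr_Q\rceil$. Since $\sum_Q\xi_Q^2\lesssim2^{|\bJ|}\simeq\ve^{-D/\beta}$, we get
\[
\ell(G)+\ell(R)\lesssim\ve^{-D/\beta}+\log(2+|\log\Lambda|)\lesssim H(\ve,\delta)+\log(2+|\log L'|).
\]
This defines $\vartheta$ and proves the bound on its length. Moreover,
\[
r_Q\le R\le\bar r_Q:=2\sum_{Q'\subset7Q}r_{Q'}\quad\text{on }3Q,\qquad\text{and}\qquad \sum_Q|Q|\bar r_Q^2\lesssim\Lambda^2\ve^2 .
\]

\emph{Step 4: the divergence.} By \eqref{eq:incl}, both $f$ and $u_\vartheta$ vanish outside $\tilde T(\cC_{3/2})$. A point of this set can be written $T(z)$ with $z\in\cC_2$. Let $Q\in\cQ_\bJ$ contain $z$, and let $\tilde z$ attain the maximum that defines $u_\vartheta(T(z))$. Then $z=\tilde z+E(\tilde z)$. By \eqref{eq:E}, $|z_i-\tilde z_i|\le t_i/2\le2^{-J_i}$, so $\tilde z\in3Q$. The mean value theorem for $P_\bJ\gamma$ gives
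\[
|\gamma(z)-G(\tilde z)|\lesssim Y(z):=|\gamma-P_\bJ\gamma|(z)+r_Q .
\]
Put $a=\gamma(z)$ and $a'=|G(\tilde z)|+R(\tilde z)$. These are the square roots of $f$ and $u_\vartheta$ at $T(z)$. Since $a\ge0$, $a'\ge r_Q$ and $Y\ge r_Q$, we have
\[
|a-a'|\lesssim Y+\bar r_Q\lesssim\bar r_Q\,Y/r_Q,\qquad a/a'\lesssim Y/r_Q .
\]
The function $s\mapsto s^p-(1+\lambda)s^2+\lambda$ has a double zero at $1$, so it is $\lesssim(s-1)^2(1+s^{2\lambda})$ on $[0,\infty)$. Hence
\[
\dv(a^2,a'^2)\lesssim(a-a')^2\big(1+(a/a')^{2\lambda}\big)\lesssim\bar r_Q^2\,(Y/r_Q)^p .
\]
The mean of $(Y/r_Q)^p$ over $Q$ is at most $2^p$, because $y_Q\le r_Q$. By \eqref{eq:bilip}, the Jacobian of $T$ is $\lesssim\delta^m$. Therefore
\[
\cD(f,u_\vartheta)\lesssim\delta^m\sum_Q|Q|\bar r_Q^2\lesssim\delta^m\Lambda^2\ve^2=(L'\ve)^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use Assouad's lemma \cite[Thm~2.12]{Tsy} in the following form. Let $(f_\omega)_{\omega\in\{\pm1\}^\cQ}$ be densities, and let $(S_Q)_{Q\in\cQ}$ be disjoint sets. Suppose that $f_\omega$ depends only on $\omega_Q$ on $S_Q$, and does not depend on $\omega$ outside $\bigcup_QS_Q$. Call $f_+$ and $f_-$ its two versions on $S_Q$. If for every $Q$
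\begin{equation}\label{eq:ass}
\int_{S_Q}|f_+-f_-|\gtrsim\frac\ve{|\cQ|},\qquad \int_{S_Q}\big(\sqrt{f_+}-\sqrt{f_-}\big)^2\le\frac1n,
\end{equation}
then the minimax $L^1$ risk over the family is $\gtrsim\ve$. We give one family for each term of the rate. In each of them, $c>0$ is a small constant, and the constants in the upper bounds do not depend on $c$.

\medskip\noindent\textbf{Common ingredients.}
Write points of $\R^D$ as $(w,y)\in\R^d\times\R^m$. Let $a\ge0$ be a smooth compactly supported function on $\R^d$. Unless stated otherwise, $a=1$ on $[0,1]^d$. Let $k_0\ge0$ be a smooth function on $\R^m$, supported in $\ball(0,1)$, equal to $1$ on $\ball(0,3/4)$, and even in $\eta_1$. If $m\ge2$, we choose $k_0$ not invariant under the rotations of the plane $(\eta_1,\eta_2)$. For small $t>0$, put
\[
k_t=k_0\quad\text{if }\beta_\perp\ge1,\qquad
k_t(\eta)=k_0(\eta)\Big(1+\frac{t^b}2\cos\frac{\pi\eta_1}{2t}\Big)\quad\text{if }\beta_\perp<1 .
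\]
Then $\|k_t\|_{\cH^{\beta_\perp}}\lesssim1$. Let $\Gamma_t$ be either the translation by $te_1$ or, when $m\ge2$, the rotation by the angle $t$ in the plane $(\eta_1,\eta_2)$. In both cases, for small $t$,
\begin{equation}\label{eq:sep}
\|k_t^2\circ\Gamma_t-k_t^2\circ\Gamma_{-t}\|_1\gtrsim t^b .
\end{equation}
If $\beta_\perp\ge1$, this holds because the derivative of $k_0^2$ along the flow $\Gamma$ is not identically zero. If $\beta_\perp<1$, the first coordinate of $\Gamma_{\pm t}\eta$ is $\eta_1\pm t\varsigma+O(t^2)$, with $\varsigma=1$ or $\varsigma=-\eta_2$. The difference in \eqref{eq:sep} is then
\[
-2t^bk_0^2(\eta)\sin\frac{\pi\eta_1}{2t}\,\sin\frac{\pi\varsigma}2+o(t^b)
\]
uniformly on a bounded set, and \eqref{eq:sep} follows.

Let $\phi:\R^d\to[0,1]$ be smooth and supported in $[1/8,7/8]^d$, with $\phi=1$ on one subcube and $\nabla\phi=e_1$ on another. For $h\le1$, let $\cQ$ consist of $\lfloor1/h\rfloor^d$ disjoint cubes of side $h$ in $[0,1]^d$. Let $\phi_Q$ be $\phi$ rescaled to $Q$, and put $\phi_\omega=\sum_Q\omega_Q\phi_Q$. Then $\|h^s\phi_\omega\|_{\cH^s}\lesssim1$ for each fixed $s>0$.

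Families 2 to 4 use these cubes, with $S_Q=Q\times\R^m$. Their densities are defined from a global parametrisation $T_\omega$ of the tube by
\begin{equation}\label{eq:fam}
f_\omega(T_\omega(v,\eta))=Z^{-1}\delta^{-m}a(v)^2k(\eta)^2,\qquad\|\eta\|\le1,
\end{equation}
with $k=k_t$ or $k=k_0$. We have $Z\simeq1$ by \eqref{eq:bilip}. The charts are the translates in $v$ of the global parametrisation. In the chart centred at $v_0$, we have $g_x=Z^{-1/2}\chi(v)a(v_0+v)k(\eta)$, which vanishes for large $\|x\|$. So $f_\omega\in\cF_\delta$ when $L$ and $C_M$ are large.

\medskip\noindent\textbf{Family 1: the profile.}
Let $\ve=\ve_{n,1}$ and $M=\R^d\times\{0\}$. Fix a cube on which $a(v)k_0(\eta)=1$. Place in it $\simeq\ve^{-D/\beta}=n\ve^2$ disjoint boxes $Q$ with sides $\simeq\ve^{1/\beta_i}$. Let $\tilde\phi_Q$ be the rescaling to $Q$ of a fixed nonzero smooth function with integral zero and support inside the unit cube. Set
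\[
f_\omega(w,y)=Z^{-1}\delta^{-m}\Big(a^2k_0^2+c\,\ve\sum_Q\omega_Q\tilde\phi_Q\Big)(w,y/\delta).
\]
The square root of the bracket is $ak_0$ plus $\ve$ times a sum of disjoint rescaled bumps, which are uniformly smooth before rescaling. It is therefore uniformly $\beta_i$-H\"older along the $i$-th axis, and $f_\omega\in\cF_\delta$. The two integrals in \eqref{eq:ass} are of order $c\ve/|\cQ|$ and $c^2\ve^2/|\cQ|\simeq c^2/n$. So the risk is $\gtrsim\ve_{n,1}$.

\medskip\noindent\textbf{Graphs.}
For $s=ch^{\beta_M}$, let $M_\omega$ be the graph of $v\mapsto\psi(v)e_1$, where $\psi=s\phi_\omega$. As the frame, take $(-\nabla\psi,e_1)/\sqrt{1+\|\nabla\psi\|^2}$ and the vectors $(0,e_i)$, $2\le i\le m$. For small $c$, the gradient $\nabla\psi$ is $1$-Lipschitz. So the reach of $M_\omega$ is at least $1$ by \cite[Thm~4.18]{Fed}, and we obtain charts. If $(w,y)=T_\omega(v,\eta)$ with $\|\eta\|\le2$, then
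\begin{equation}\label{eq:graph}
w=v-\frac{\delta\eta_1\nabla\psi(v)}{\sqrt{1+\|\nabla\psi(v)\|^2}},\qquad \|w-v\|\lesssim\frac{\delta s}h\le ch,\qquad \|\eta-y/\delta\|\le\frac s\delta .
\end{equation}
For the last bound, note that $\delta\eta_i=y_i$ for $i\ge2$. Also $\delta\eta_1$ is the signed distance from $(w,y_1)$ to the graph of $\psi$, which lies between the hyperplanes at heights $\pm s$.

Since $\phi_Q$ vanishes near the boundary of $Q$, \eqref{eq:graph} shows that $w\in Q$ if and only if $v\in Q$. So on $S_Q$ the unnormalised density \eqref{eq:fam} depends only on $\omega_Q$. Its two versions are mirror images in $y_1$, because $k$ is even in $\eta_1$. Hence $Z$ does not depend on $\omega$. In the next family and in Family 4 we have $s\le c\delta$. So $f_+$ and $f_-$ live on a set of volume $\lesssim h^d\delta^m$, on which both coordinate systems are defined.

\medskip\noindent\textbf{Family 2: the position of the manifold.}
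Let $\ve=1\wedge\ve_{n,2}$, $h=(\delta\ve^{1/b})^{1/\beta_M}$ and $t=s/\delta=c\ve^{1/b}$, and use the graphs above with $k=k_t$. Then $n\ve^2h^d\le1$. By \eqref{eq:graph}, the coordinates $\eta$ of a point under the two signs differ by at most $2t$. The function $k_t$ is $b$-H\"older and $a$ is constant on $Q$. So the second integral in \eqref{eq:ass} is $\lesssim t^{2b}h^d\le c^{2b}/n$.

Over the subcube where $\phi_Q=1$, we have $v=w$ and $\eta=y/\delta\mp te_1$. By \eqref{eq:sep}, the first integral is $\gtrsim t^bh^d$. So the risk is $\gtrsim1\wedge\ve_{n,2}$.

\medskip\noindent\textbf{Family 3: rotations of the frame, $m\ge2$.}
Let $\ve=\ve_{n,3}$, $h=\ve^{1/(b\beta_N)}$, $t=ch^{\beta_N}=c\ve^{1/b}$ and $k=k_t$. Take $M=\R^d\times\{0\}$ and
\[
T_\omega(v,\eta)=\big(v,\delta\,\Gamma_{t\phi_\omega(v)}\eta\big),
\]
where $\Gamma$ is the rotation. This frame is bounded in $\cH^{\beta_N}$, and $Z$ does not depend on $\omega$. As in Family 2, the first integral in \eqref{eq:ass} is $\gtrsim t^bh^d$, and the second is $\lesssim t^{2b}h^d=c^{2b}/n$. So the risk is $\gtrsim\ve_{n,3}$.

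\medskip\noindent\textbf{Family 4: tilt of the normal lines, $m=1$.}
Let $h=(n\delta^2)^{-1/(2\beta_N+d)}$. Then $\ve:=\ve_{n,3}=\delta h^{\beta_N}$ and $n\ve^2=h^{-d}$. If $h\ge\delta^2$, then
\[
n\ve^2\le(\delta\ve)^{-d/\beta_M}\le(\delta\ve^{1/b})^{-d/\beta_M}.
\]
In that case $\ve\le1\wedge\ve_{n,2}$, and Family 2 suffices.

Suppose that $h<\delta^2$. Use the graphs above with $k=k_0$, and with $a(v)^2=2+v_1$ on $[0,1]^d$. Let $(v_\pm,\eta_\pm)$ be the coordinates of $(w,y)$ under the two signs. We have $s/\delta\le\delta s/h=c\ve$. By \eqref{eq:graph}, $|\sqrt{f_+}-\sqrt{f_-}|\lesssim c\ve\,\delta^{-1/2}$. So the second integral in \eqref{eq:ass} is $\lesssim c^2\ve^2h^d=c^2/n$.

Now let $w$ lie in the central half of the subcube where $\nabla\phi_Q=e_1/h$, and let $y/\delta\in[1/4,1/2]$. By \eqref{eq:graph}, both points $v_\pm$ lie in that subcube, and $\eta_\pm\in[1/8,5/8]$. Moreover $v_\pm=w\pm\delta\eta_\pm\mu e_1$, with $\mu\simeq s/h$. Since $k_0(\eta_\pm)=1$,
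\[
|f_+-f_-|=Z^{-1}\mu(\eta_++\eta_-)\gtrsim s/h
\]
on a set of volume $\simeq h^d\delta$. So the first integral in \eqref{eq:ass} is $\gtrsim\ve h^d$, and the risk is $\gtrsim\ve_{n,3}$. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

We may assume that $r:=(n\delta^{d/2})^{-1/(2d+1)}\ge1$. Condition on the data, on $P_*$, and on the latent parameters $(\mu_i,\Sigma_i)_{i\le n}$ of the observations. By conjugacy \cite{Ant},
\[
P=w_0P'+\sum_{i=1}^nw_i\delta_{(\mu_i,\Sigma_i)},
\]
where $P'$ is a probability measure and $w_0$ has mean $A/(A+n)$. Let
\[
U=M^\delta\setminus\bigcup_{i=1}^n\ball(\mu_i,r^2\sqrt\delta).
\]
A ball of radius $\rho\ge\delta$ meets $M^\delta$ in a set of volume at most $C\rho^d\delta^m$. Hence
\[
\int_Uf_0\ge1-Cn\delta^{d/2}r^{2d}=1-C/r .
\]

Let $s_i^2$ be the largest eigenvalue of $\Sigma_i$. If $s_i\le r\sqrt\delta$, Chebyshev's inequality shows that the $i$-th Gaussian gives mass at most $D/r^2$ to $U$. If $s_i>r\sqrt\delta$, condition this Gaussian on its coordinates orthogonal to a leading eigenvector. This leaves a normal law on a line, with standard deviation $s_i$. A line meets the shell $\{1-\delta\le\|x\|\le1+\delta\}$, which contains $M^\delta$, in a set of length at most $4\sqrt\delta$. So the mass of $U$ is at most $2/r$.

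In both cases the mass is at most $D/r$, so $\int_Uf\le w_0+D/r$. Therefore
\[
\|f-f_0\|_1\ge2\int_U(f_0-f)\ge2-2w_0-C/r .
\]
Taking the posterior expectation ends the proof. \qed

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:lower} give the minimax rate in the tube model, up to constants. Not knowing the manifold costs nothing over a much wider range of widths than \eqref{eq:old} indicates. Below that range, the cost depends on the regularity of the manifold, which does not appear in \eqref{eq:old}.

Some questions remain. Our prior is explicit, but we offer no efficient sampler for its posterior, and the mixtures of \cite{BRR} are much easier to use in practice. Theorem~\ref{thm:gauss} shows that their Dirichlet process versions are not optimal, but it does not give their exact rate for $\delta\gg n^{-2/d}$. Finally, we do not treat the undominated case $\delta=0$, which calls for a weaker loss.

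\appendix

\section{Proofs of the wavelet lemmata}\label{app:wav}

We use the following standard facts \cite[Ch.~8]{HKPT}. The one-dimensional projection $P_j$ has kernel $2^j\mathsf K(2^jx,2^jy)$. The function $\mathsf K$ and its first derivatives are bounded, $\mathsf K(x,y)=0$ when $|x-y|$ exceeds a constant, and $\int\mathsf K(x,y)\,dy=1$. Moreover
\[
\|u-P_ju\|_2\lesssim2^{-jS}\|u^{(S)}\|_2,\qquad \|u-P_ju\|_\infty\lesssim2^{-js}\|u\|_{\cH^s}\quad(s<S).
\]

Let $\|\gamma\|_{\cN^{\bm s}}\le1$ and $\rho\ge1$. Apply Plancherel's formula to $\Delta^{\lceil s_i\rceil}_{te_i}\gamma$ and average over $0<t<1/\rho$. This shows that the squared $L^2$ norm of the part of $\gamma$ with $i$-th frequency above $\rho$ is $\lesssim\rho^{-2s_i}$. Write $P_j^{(i)}$ for $P_j$ acting on the $i$-th variable. Splitting $\gamma$ at the frequency $\rho=2^j$ gives the first of the bounds
\begin{equation}\label{eq:jack}
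\|\gamma-P_j^{(i)}\gamma\|_2\lesssim2^{-js_i},\qquad
\|\gamma-P_{\bJ(\zeta)}\gamma\|_2\lesssim\zeta,\qquad
\|\Delta_{te_i}\gamma\|_2\lesssim|t|^{s_i\wedge1}.
\end{equation}
The second follows by telescoping over $i$. The third holds by definition when $s_i\le1$, and because $\|\partial_i\gamma\|_2\lesssim1$ when $s_i>1$.

\begin{proof}[Proof of Lemma~\ref{lem:series}]
Choose $q$ so that $2^{-q}$ is within a factor $2$ of $\Lambda\zeta2^{-|\bJ|/2}$. Obtain $G$ by rounding the coefficients of $P_\bJ\gamma$ to multiples of $2^{-q}$. Since $\sum_\bk|w_{\bj\bk}|\lesssim2^{|\bj|/2}$,
\[
\|G-P_\bJ\gamma\|_\infty\lesssim2^{-q}\sum_{\bj\le\bJ}2^{|\bj|/2}\lesssim\Lambda\zeta .
\]
Level $\bj$ has $\simeq2^{|\bj|}$ coefficients. By \eqref{eq:jack}, their $\ell^2$ norm is $\lesssim\Lambda2^{-j_1s_1}\le\Lambda\zeta2^{s_1(J_1-j_1)}$. So the mean of $|\xi_{\bj\bk}|$ over $\bk$ is $\lesssim2^{(s_1+1/2)(|\bJ|-|\bj|)}$. By concavity of the logarithm,
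\[
\sum_{\bj\le\bJ}\sum_\bk\log(2+2|\xi_{\bj\bk}|)\lesssim\sum_{\bj\le\bJ}2^{|\bj|}\big(1+|\bJ|-|\bj|\big)\lesssim2^{|\bJ|}.
\]
The integers $S$, $\bJ$ and $q$ add $\lesssim1+|\bJ|+\log(2+|\log\Lambda|)$ to the length. In the H\"older case, $\|\gamma-P_\bJ\gamma\|_\infty\lesssim\Lambda\zeta$ by telescoping, because each $P_j^{(i)}$ is bounded on $L^\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By homogeneity we take $\Lambda=1$.

\emph{The terms $y_Q$.} Put $\bJ_l=\bJ(\ve2^{-l})$ and $\gamma_l=P_{\bJ_{l+1}}\gamma-P_{\bJ_l}\gamma$. By \eqref{eq:jack}, $\gamma-P_\bJ\gamma=\sum_{l\ge0}\gamma_l$ and $\|\gamma_l\|_2\lesssim\ve2^{-l}$. Let $Q'$ range over $\cQ_{\bJ_{l+1}}$. Since $\gamma_l=P_{\bJ_{l+1}}\gamma_l$, the kernel bounds give
\[
\sum_{Q'}|Q'|\sup_{Q'}\gamma_l^2\lesssim\|\gamma_l\|_2^2 .
\]
As $p\ge2$, we also have $\|\gamma_l\|_{L^p(Q)}^2\le|Q'|^{2/p}\sum_{Q'\subset Q}\sup_{Q'}\gamma_l^2$. Next, $|Q|/|Q'|\lesssim2^{lD/\beta}$ and $1-2/p\le\lambda\le\beta/D$. Hence
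\[
\sum_Q|Q|^{1-2/p}\|\gamma_l\|^2_{L^p(Q)}\lesssim\Big(\frac{|Q|}{|Q'|}\Big)^{1-2/p}\ve^24^{-l}\lesssim\ve^22^{-l}.
\]
Minkowski's inequality, applied to the sum over $l$, gives $\sum_Q|Q|y_Q^2\lesssim\ve^2$.

\emph{The terms $o_Q$.} Put $h_i=2^{-J_i}$. On $3Q$, the function $\partial_iP_\bJ\gamma$ is the integral of $\gamma$ against a kernel that is $\lesssim(h_i|Q|)^{-1}$ and supported in a fixed dilate $Q^*$ of $Q$. This kernel has integral zero in its $i$-th variable. We may therefore subtract from $\gamma$ its mean over the $i$-th side of $Q^*$. By the Cauchy--Schwarz inequality,
\[
|Q|\sup_{3Q}|\partial_iP_\bJ\gamma|^2\lesssim h_i^{-3}\int_{|t|\le Ch_i}\int_{Q^*}|\Delta_{te_i}\gamma|^2\,dz\,dt .
\]
The boxes $Q^*$ have bounded overlap. By \eqref{eq:jack}, the sum over $Q$ is thus $\lesssim h_i^{2(\beta_i\wedge1)-2}$. Finally, $h_i\simeq\ve^{1/\beta_i}$ gives $t_ih_i^{(\beta_i\wedge1)-1}\simeq\ve$, both when $\beta_i\le1$ and when $\beta_i>1$.
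\end{proof}

\section{Proof of Proposition~\ref{prp:emb}}\label{app:emb}

In this proof the constants may also depend on $C_0$, $c_0$ and $\omega$. Fix $x$ and $i$, and put $r=\lceil\beta_i\rceil$ and $\gamma=\sqrt{\bar f}$. We first show that, for $|t|<1/r$,
\begin{equation}\label{eq:diff}
|\Delta^r_{te_i}g_x(z)|\lesssim|t|^{\beta_i}\sum_{l=0}^r(\gamma\rho_i^{\beta_i})(z+lte_i),
\end{equation}
where $\gamma\rho_i^{\beta_i}$ is set to zero outside $\{\bar f>0\}$.

We may assume that $g_x$ is nonzero at one of the points $z+lte_i$. Then all these points lie in the domain of $\bar f$. Let $z^*$ be the one at which $\gamma$ is largest, let $\rho=\rho_i(z^*)$, and let $c$ be a small constant.

If $r\rho|t|>c$, the left side of \eqref{eq:diff} is at most $2^r\gamma(z^*)\lesssim\gamma(z^*)(\rho|t|)^{\beta_i}$. If $r\rho|t|\le c$, insert the assumed expansion into the Taylor series of $\sqrt{1+\cdot}$, and multiply by the Taylor expansion of $\chi$. For $|s|\le r|t|$, this writes $g_x(z^*+se_i)$ as a polynomial in $s$ of degree less than $r$, plus a remainder $O(\gamma(z^*)(\rho|s|)^{\beta_i})$. The difference operator annihilates the polynomial, so \eqref{eq:diff} holds again.

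For $|t|\ge1/r$ we simply use $\|\Delta^r_{te_i}g_x\|_2\le2^r\|g_x\|_2$. By H\"older's inequality and the tail bound, we obtain
\[
\|g_x\|_\cN^2\lesssim\max_i\int_{\bar f>0}\rho_i^{2\beta_i}\bar f\le C_0^{2\beta/\omega}\Big(\int\bar f\Big)^{1-2\beta/\omega}\lesssim e^{-c'\|x\|^{2\kappa}}\lesssim e^{-2\|x\|^\kappa}.
\]
This proves the first claim.

Under the assumptions of \cite{BRR}, the function $\bar f$ is anisotropic H\"older with an envelope function $\bar L$. Taylor's formula along the $i$-th axis then has a remainder at most $C\bar L(z)|t|^{\beta_i}$. Take $a_{ik}=\partial_i^k\bar f/(k!\bar f)$ and
\[
\rho_i=C'\max\Big\{1,\ (\bar L/\bar f)^{1/\beta_i},\ \max_{1\le k<\beta_i}|\partial_i^k\bar f/\bar f|^{1/k}\Big\}.
\]
The moment condition of \cite[Sec.~3.1]{BRR} bounds the integrals of $(\bar L/\bar f)^{\omega/\beta}\bar f$ and $|\partial_i^k\bar f/\bar f|^{\omega\beta_i/(k\beta)}\bar f$. It therefore bounds $\int\rho_i^{\omega\beta_i/\beta}\bar f$. Their tail condition implies ours, because $\delta\le1$. \qed

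\end{document}
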